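\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathcal{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Leg}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Smoothness of Finsler submetries and leaf closures]{On the smoothness of Finsler submetries and of leaf closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a submetry $\pi:M\to B$ between Finsler manifolds, where $M$ is complete and has nonnegative flag curvature, is of class $C^2$ and is smooth on an open dense set. It is smooth everywhere if the curvature is positive along one fiber, or if it is parallel along geodesics (e.g., when $M$ is a Minkowski space). Neither compactness, reversibility nor any condition on the non-Riemannian tensors is assumed.

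We also prove Molino's conjecture for singular Finsler foliations on compact manifolds, and the equifocality of the regular leaves of every singular Finsler foliation on a complete manifold.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected smooth Finsler manifold $(M,F)$, not necessarily reversible. Following Alexandrino, Alves and Javaloyes \cite{AAJ}, a \emph{singular Finsler foliation} $\F$ is a decomposition of $M$ into connected immersed submanifolds, its \emph{leaves}, such that:
\begin{enumerate}
\item[(a)] every vector tangent to a leaf extends to a smooth vector field tangent to all the leaves;
\item[(b)] a geodesic orthogonal to one leaf is orthogonal to every leaf it meets.
\end{enumerate}
The geodesics in (b) are called \emph{horizontal}.

Condition (b) expresses that the leaves are equidistant, while (a) is a smoothness requirement. Geometric constructions often provide only the equidistance, the two classical instances being the fibers of a submetry and the closures of the leaves of a foliation. So one would like to know: \emph{when is an equidistant decomposition of a Finsler manifold automatically smooth?}

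A map $\pi:M\to B$ between Finsler manifolds of positive dimension is a \emph{submetry} if it sends each closed forward ball $\{y: d(x,y)\le r\}$ onto the closed forward ball of the same radius around $\pi(x)$. Berestovskii and Guijarro \cite{BG} showed that a submetry between Riemannian manifolds is $C^{1,1}$, but need not be $C^2$. Nonnegative curvature improves this. The Sharafutdinov projection onto the soul is $C^2$ by work of Guijarro \cite{Gu}, and smooth by work of Wilking \cite{Wi}. Lytchak and Wilking \cite{LW} proved that every submetry between compact nonnegatively curved Riemannian manifolds is smooth, as Berestovskii and Guijarro had conjectured.

Alexandrino, Escobosa and Inagaki \cite{AEI} asked whether Wilking's methods give the smoothness of a class of Finsler submetries. One difficulty is that his proof uses totally geodesic flats obtained from Rauch's comparison theorem, and no such flats are known for general Finsler metrics. Our main result is proved without them.

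\begin{theorem}\label{thm:submetry}
Let $\pi:M\to B$ be a submetry between Finsler manifolds. Assume that $M$ is complete and has nonnegative flag curvature. Then:
\begin{enumerate}
\item[(a)] $\pi$ is a Finsler submersion of class $C^2$;
\item[(b)] $\pi$ is smooth outside a closed nowhere dense set $Z$;
\item[(c)] a horizontal geodesic that meets $Z$ is contained in $Z$ and carries a nonzero parallel Jacobi field tangent to the fibers.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:smooth}
In Theorem \ref{thm:submetry}, the map $\pi$ is smooth on all of $M$ in each of the following cases:
\begin{enumerate}
\item[(a)] the flag curvature is positive at the points of one fiber;
\item[(b)] the Jacobi operator is parallel along every geodesic.
\end{enumerate}
In particular, every submetry from a complete Finsler manifold of positive flag curvature onto a Finsler manifold is smooth.
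\end{corollary}

Case (b) includes Minkowski spaces and compact Lie groups with bi-invariant Finsler metrics. The proofs of Theorem \ref{thm:submetry} and of case (a) use only the \emph{mixed flags}, those with horizontal flagpole and with an edge tangent to the fiber. In this generality they appear to be new for Riemannian metrics as well.

We turn to leaf closures. Molino \cite{Mo} conjectured that the leaf closures of a singular Riemannian foliation again form a singular Riemannian foliation, and Alexandrino and Radeschi \cite{AR} proved it. We obtain the Finsler version.

\begin{theorem}\label{thm:closure}
If $\F$ is a singular Finsler foliation on a compact Finsler manifold $(M,F)$, then the closures of its leaves form a singular Finsler foliation on $(M,F)$.
\end{theorem}

Equidistance alone does not yield this conclusion; see Remark \ref{rem:tubes}. The main step, Proposition \ref{prop:metric}, produces a smooth Riemannian metric for which $\F$ is Riemannian, away from the leaves that are isolated in their strata. The existence of such metrics was asked for in \cite{AAJ}, and established there for foliations with locally closed leaves on Randers spaces.

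The same point of view settles one more problem. A leaf $L$ of maximal dimension is called \emph{regular}. It is \emph{equifocal} if, for each basic normal field $v$ along a small connected open set $U\subset L$, the endpoint map $\eta_v(x)=\exp_x(v(x))$ has constant rank and takes values in a single leaf. This property holds in the Riemannian case \cite{AT}. It was proved in \cite{AAJ} for Randers spaces whose wind is an infinitesimal homothety, and in \cite{AAJ2} for foliations given by analytic maps, where the general case is left open.

\begin{theorem}\label{thm:equifocal}
The regular leaves of a singular Finsler foliation on a complete Finsler manifold are equifocal.
\end{theorem}

To our knowledge, partial versions of the last two theorems for $(\alpha,\beta)$-metrics are due to Alexandrino, Alves and Mar\c{c}al.

\begin{remark}
We have not been able to decide whether the set $Z$ in Theorem \ref{thm:submetry} is always empty. For compact Riemannian manifolds it is empty by \cite{LW}, so in that case our statement is the weaker one. Also, Theorem \ref{thm:closure} is proved only for compact manifolds, whereas \cite{AR} covers complete ones.
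\end{remark}

All the proofs work with the set of covectors that annihilate the leaves. This approach goes back to \'Alvarez Paiva and Dur\'an \cite{AD} for Finsler submersions; see also \cite{NS} for singular Riemannian foliations. Section \ref{sec:prelim} collects the background. Section \ref{sec:conormal} develops the properties of this set and proves Theorem \ref{thm:equifocal}. Section \ref{sec:closure} is devoted to Theorem \ref{thm:closure}. Section \ref{sec:submetry}, which depends only on Section \ref{sec:prelim}, contains the proofs of Theorem \ref{thm:submetry} and Corollary \ref{cor:smooth}.

\section{Preliminaries}\label{sec:prelim}

General references for the Finsler geometry below are \cite{Sh,AD}. Smooth means $C^\infty$, and \emph{complete} means that all geodesics are defined on $\RR$. We write $n=\dim M$.

\subsection{The geodesic flow and the conormal set}

Let $g_v$ be the fundamental tensor, $\Leg(v)=g_v(v,\cdot)$ the Legendre transformation, $F^*$ the dual norm and $H=\frac12(F^*)^2$. For $\xi\ne0$, the Hessian of $H$ along the fiber at $\xi$ is a positive definite form $g^*_\xi$. Let $\tau:T^*M\to M$ be the projection, $\omega$ the canonical symplectic form, and $\phi_t$ the Hamiltonian flow of $H$ on $T^*M\setminus\mathbf 0$. Then $\gamma_\xi(t)=\tau(\phi_t\xi)$ is a geodesic and $\Leg(\dot\gamma_\xi(t))=\phi_t\xi$.

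A vector $v$ is orthogonal to a submanifold $P$ when $\Leg(v)$ annihilates $TP$. Given a partition of $M$ into $C^1$ submanifolds, let $L_x$ be the leaf through $x$, put $\V_x=T_xL_x$, and let $N_x\subset T^*_xM$ be the annihilator of $\V_x$. We call $N=\bigcup_x N_x$ the \emph{conormal set}. Condition (b) of the introduction says exactly that $\phi_t$ preserves $N\setminus\mathbf 0$.

For $\xi\in T_x^*M$ we regard $T^*_xM$ as a subspace of $T_\xi T^*M$, so that $\omega(\alpha,X)=\pm\alpha(d\tau X)$ for $\alpha\in T^*_xM$. Denoting the symplectic complement by $T^\omega$, we get:

\begin{lemma}\label{lem:linear}
Let $T\subset T_\xi T^*M$ be a subspace. If $N_x\subset T$, then $d\tau(T^\omega)\subset\V_x$. If $d\tau(T)=T_xM$, then $d\tau$ is injective on $T^\omega$.
\end{lemma}

\subsection{Jacobi fields}

Along a geodesic $\gamma=\gamma_\xi$ we write $\langle\cdot,\cdot\rangle=g_{\dot\gamma}$. A prime denotes the Chern covariant derivative with reference vector $\dot\gamma$, which is compatible with this inner product. Jacobi fields solve $J''+RJ=0$, where the Jacobi operator $R$ is symmetric. For $u\ne0$ orthogonal to $\dot\gamma$, the number $\langle Ru,u\rangle$ has the sign of the flag curvature of $(\dot\gamma,u)$.

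We identify $X\in T_\xi T^*M$ with the Jacobi field $J(t)=d(\tau\circ\phi_t)X$. Up to a global sign,
\[
\omega(J_1,J_2)=\langle J_1',J_2\rangle-\langle J_1,J_2'\rangle .
\]

\subsection{Distance functions}

For a smooth submanifold $P$, let $N^1P$ be its bundle of unit conormal covectors, and set $e_P(t,\zeta)=\gamma_\zeta(t)$ for $\zeta\in N^1P$. We use the following standard facts; see \cite{AJ,Sh}.
\begin{enumerate}
\item[(D1)] If $e_P$ is a local diffeomorphism at a point, then the $t$-component $f$ of a local inverse satisfies $df=\phi_t\zeta$ at $e_P(t,\zeta)$. This is the Gauss lemma.
\item[(D2)] Let $P$ range over the leaves of a smooth regular foliation of a submanifold, and let $\tau(\zeta)$ range over a compact subset of that submanifold. Then there is an $\epsilon>0$ such that $e_P$ is a local diffeomorphism at $(t,\zeta)$ whenever $0<t<\epsilon$. The reason is that the shape operators and the curvature are bounded.
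\item[(D3)] Near a point of an embedded submanifold $P$, the functions $d(P,\cdot)$ and $-d(\cdot,P)$ are smooth off $P$. They are the functions $f$ of (D1) for small $t>0$ and small $t<0$, respectively.
\end{enumerate}

\subsection{Singular Riemannian foliations}

Two results from the Riemannian theory enter Section \ref{sec:closure}.
\begin{enumerate}
\item[(R1)] In a singular Riemannian foliation, the union of the leaves of a given dimension is locally an embedded submanifold \cite[Proposition 6.3]{Mo}. This statement is local and needs no completeness.
\item[(R2)] On a complete Riemannian manifold, the leaf closures of a singular Riemannian foliation are embedded submanifolds and form a singular Riemannian foliation \cite{Mo,AR}.
\end{enumerate}

\section{Some properties of the conormal set}\label{sec:conormal}

Throughout this section $\F$ is a singular Finsler foliation. A \emph{vertical field} is a compactly supported smooth vector field tangent to the leaves. A smooth function $f$ on an open set is \emph{basic} if $df$ takes values in $N$.

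By condition (a), the set $N$ is the common zero set of the functions $\mu_X(\xi)=\xi(X)$, with $X$ vertical. Hence $N$ is closed, and $\dim L_x$ is lower semicontinuous. The flows of vertical fields preserve each leaf and generate a group that is transitive on it. In particular, the closure of a leaf is \emph{saturated}, i.e., it is a union of leaves.

\subsection{Adapted functions}

\begin{definition}
A smooth function $G$ on an open subset of $T^*M$ is \emph{adapted} if the local flow of its Hamiltonian field $X_G$ preserves $N$.
\end{definition}

Thus $H$ is adapted, and $\F$ is a singular Riemannian foliation for a Riemannian metric exactly when the dual quadratic form is adapted.

\begin{lemma}\label{lem:adapted}
\begin{enumerate}
\item[(a)] Adapted functions are closed under linear combinations, products, $C^1$ limits, and differentiation or integration with respect to a parameter.
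\item[(b)] If $f$ is basic, then $f\circ\tau$ is adapted.
\item[(c)] If $f$ is basic and $df$ has no zeros, then $\xi\mapsto g^*_{df}(\xi,\xi)$ is adapted.
\item[(d)] The cotangent lift of the flow of a vertical field preserves $F^*|_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By a theorem of Bony \cite{Bo}, the local flow of a smooth field $Y$ preserves the closed set $N$ if and only if $d\psi_\xi(Y)=0$ whenever $\psi$ is smooth and $\psi|_N$ has a local maximum at $\xi\in N$. Being adapted is therefore a pointwise linear condition on $dG$. This gives (a).

Part (b) holds because the flow of $f\circ\tau$ translates the fibers by multiples of $df$.

For (c), note that for $\lambda\neq0$ the map $\xi\mapsto df+\lambda\xi$ preserves $N$ and multiplies $\omega$ by $\lambda$. Hence $G_\lambda(\xi)=H(df+\lambda\xi)$ is adapted wherever $df+\lambda\xi\ne0$. Near any given $\xi$, this function is smooth in $(\lambda,\xi)$ for small $\lambda$. By (a), the function $\partial_\lambda^2G_\lambda|_{\lambda=0}=g^*_{df}(\xi,\xi)$ is adapted.

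For (d), the lift of the flow of $X$ is the Hamiltonian flow of $\mu_X$, and it preserves $N$. Since $\mu_X$ vanishes on the $\phi_t$-invariant set $N\setminus\mathbf 0$, we have $\{H,\mu_X\}=0$ there.
\end{proof}

\begin{remark}\label{rem:tubes}
For Finsler metrics, condition (b) of the introduction does not imply (a). Take an embedded circle $C$ in a reversible Finsler $3$-manifold, and decompose a thin tube around it into $C$ and the level sets of $d(C,\cdot)$. Then (b) holds in the tube. By Lemma \ref{lem:adapted}(d), condition (a) would force the normed planes $(N_x,F^*)$, $x\in C$, to be mutually isometric, and in general they are not.
\end{remark}

\subsection{Proof of Theorem \ref{thm:equifocal}}

\begin{lemma}\label{lem:curve}
A smooth curve $c$ with $\dot c(s)\in\V_{c(s)}$ for all $s$ lies in one leaf.
\end{lemma}

\begin{proof}
Let $P$ be a small embedded neighborhood of $c(s_0)$ in its leaf, and put $r=d(P,\cdot)$. By (D3), near $c(s_0)$ the function $r$ is smooth and basic off $P$. So, for $s$ near $s_0$, the continuous function $r\circ c$ is locally constant wherever it is positive. It vanishes at $s_0$, hence near $s_0$. Thus the leaf through $c(s)$ is locally constant in $s$.
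\end{proof}

Near a point of a regular leaf $L$, the foliation is given by a Finsler submersion $\rho$ \cite[Section 3]{AAJ}, and $N$ is a smooth subbundle. Let $U\subset L$ be a connected fiber of $\rho$. A nonzero basic normal field $v$ along $U$ is the horizontal lift of a vector of the base. Equivalently, $s=\Leg(v)$ equals $\rho^*\alpha$ for a fixed covector $\alpha$ \cite{AD}. In foliated coordinates one sees that the image of $ds_x$ is $(T_{s(x)}N)^\omega$.

We have $\eta_v=\tau\circ\phi_1\circ s$. Put $\zeta=\phi_1(s(x))$ and $z=\eta_v(x)$. Since $\phi_1$ is a symplectomorphism preserving $N\setminus\mathbf 0$, the set $N$ is a smooth submanifold near $\zeta$, even if $L_z$ is singular. Moreover,
\[
\operatorname{Im}(d\eta_v)_x=d\tau\big((T_\zeta N)^\omega\big).
\]
As $N_z\subset T_\zeta N$, this image is contained in $\V_z$ by Lemma \ref{lem:linear}. Conversely, if $X$ is vertical, then $\mu_X$ vanishes on $N$. Its Hamiltonian vector at $\zeta$ therefore lies in $(T_\zeta N)^\omega$, and it projects to $X(z)$. Hence
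\[
\operatorname{Im}(d\eta_v)_x=\V_{\eta_v(x)}\qquad\text{for all }x\in U.
\]
By Lemma \ref{lem:curve}, $\eta_v(U)$ lies in one leaf, and the rank of $\eta_v$ is everywhere the dimension of that leaf. \qed

\section{Leaf closures of singular Finsler foliations}\label{sec:closure}

In this section $M$ is compact and $\F$ is a singular Finsler foliation on it.

Lemma \ref{lem:adapted}(c) turns a basic function without critical points into a local Riemannian metric for which $\F$ is Riemannian. Distance functions from nearby plaques supply such functions. The resulting metrics cannot be glued by an ordinary partition of unity, because its terms are not basic. We shall instead integrate over all the plaques at once.

\subsection{Equidistance and isolated leaves}

\begin{lemma}\label{lem:equidistant}
If $C\ne\emptyset$ is closed and saturated, then $d(C,\cdot)$ and $d(\cdot,C)$ are constant on every leaf. If $L$ is a leaf and $y\in\overline L$, then $\overline{L_y}=\overline L$ and $\dim L_y=\dim L$.
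\end{lemma}

\begin{proof}
Put $r=d(C,\cdot)$ and let $x\notin C$. A shortest geodesic from $C$ to $x$ is orthogonal to its initial leaf, so it is horizontal. Let $z$ be a point of it shortly before $x$. The function $r(z)+d(z,\cdot)$ is smooth near $x$, touches $r$ from above at $x$, and has its differential at $x$ in $N_x$.

Therefore the restriction of $r$ to a leaf has zero derivative wherever it is differentiable. Being locally Lipschitz, it is constant. The reverse metric gives the claim for $d(\cdot,C)$.

If $y\in\overline L$, then $d(\overline{L_y},\cdot)$ is constant on $\overline L$ and vanishes at $y$. So each of $L$ and $L_y$ lies in the closure of the other. Their dimensions agree by semicontinuity.
\end{proof}

Let $\Sigma_k$ be the union of the $k$-dimensional leaves. A leaf $L\subset\Sigma_k$ is \emph{isolated} if it is embedded and open in $\Sigma_k$. Isolated leaves are closed: every leaf in $\overline L\subset\Sigma_k$ is dense in $\overline L$, and so it meets the open subset $L$. It also follows that the closure of a non-isolated leaf contains no isolated leaf.

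\begin{lemma}\label{lem:nearby}
Let $q$ lie on a non-isolated leaf of dimension $k$. Then there are arbitrarily small $t>0$ such that $q=e_{L'}(t,\zeta)$ for some leaf $L'\subset\Sigma_k$ and some $\zeta\in N^1L'$. Moreover, $\Sigma_k$ is a smooth submanifold near $q$.
\end{lemma}

\begin{proof}
Near $q$ there is a smooth regular $k$-dimensional foliation whose plaques $P_y$ are contained in leaves of $\F$ \cite[Section 3]{AAJ}. If $\Sigma_k$ coincided with $P_q$ near $q$, the flows of vertical fields would show that $L_q$ is isolated. So there are points $y\in\Sigma_k\setminus P_q$ arbitrarily close to $q$. For such $y$, the plaque $P_y$ is open in $L'=L_y$.

If $y$ is close enough to $q$, there is a shortest geodesic from $P_y$ to $q$. It gives $q=e_{L'}(t,\zeta)$ with $0<t\le d(y,q)$, and by (D2) the map $e_{L'}$ is a local diffeomorphism at $(t,\zeta)$.

Now (D1) provides a basic function $f$ near $q$ with $df\neq0$. By Lemma \ref{lem:adapted}(c), $\F$ is a singular Riemannian foliation near $q$, and (R1) applies.
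\end{proof}

\subsection{Construction of a Riemannian metric}

\begin{proposition}\label{prop:metric}
There is a basic function $w:M\to[0,\infty)$, positive on all non-isolated leaves, and a smooth complete Riemannian metric on $M^\circ=\{w>0\}$ for which $\F|_{M^\circ}$ is a singular Riemannian foliation.
\end{proposition}

\begin{proof}
Fix a non-isolated leaf $L$ of dimension $k$ and a point $q\in L$. We first construct, on all of $M$, a basic function $w_L\ge0$ with $w_L(q)>0$ and an adapted quadratic form $Q_L\ge0$ that is positive definite where $w_L>0$.

Put $r=d(\overline L,\cdot)$. By Lemmas \ref{lem:equidistant} and \ref{lem:nearby}, there is a $\delta>0$ such that, on a neighborhood of $\{r\le2\delta\}$, all leaves have dimension at least $k$ and $\Sigma_k$ is a submanifold. The union of the leaves of dimension at most $k$ is closed, so $\Sigma_k\cap\{r\le2\delta\}$ is compact.

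The set $\Sigma=\Sigma_k\cap\{r<2\delta\}$ is saturated, and $\F$ restricts to a smooth regular foliation of it. The continuous function $\beta=\max(\delta-r,0)$ has compact support in $\Sigma$ and is constant on leaves.

For $x\in\Sigma$, the norm $F^*|_{N_x}$ induces a norm on the dual space $T_xM/\V_x$, and hence on $T_x\Sigma/\V_x$. Give its unit ball volume one. This defines a positive continuous transverse density for $\F|_\Sigma$, which is holonomy invariant by Lemma \ref{lem:adapted}(d).

Choose $\epsilon$ as in (D2) for the leaves in $\Sigma$, and consider
\[
\E=(0,\epsilon)\times\{\zeta\in N:\ \tau(\zeta)\in\Sigma,\ F^*(\zeta)=1\},
\qquad e(t,\zeta)=\gamma_\zeta(t).
\]
Pull back $\F|_\Sigma$, its transverse density and $\beta$ by the submersion $\E\to\Sigma$. The leaves of $\E$ are the components of the sets $(0,\epsilon)\times N^1L'$, and $e:\E\to M$ is a local diffeomorphism on each of them. Thus $e$ is a submersion whose fibers are transversals of this foliation. Each fiber $e^{-1}(x)$ therefore carries a measure $m_x$.

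By Lemma \ref{lem:nearby} there is a $(t_0,\zeta_0)\in e^{-1}(q)$ at which $\beta>0$. Let $\chi\ge0$ be smooth, with compact support in $(0,\epsilon)$ and $\chi(t_0)>0$. For $x\in M$ and $\xi\in T_x^*M$ define
\[
w_L(x)=\int_{e^{-1}(x)}\chi(t)\,\beta\,dm_x,\qquad
Q_L(\xi)=\int_{e^{-1}(x)}\chi(t)\,\beta\;g^*_{\phi_t\zeta}(\xi,\xi)\,dm_x .
\]
The weight $\chi\beta$ has compact support $K\subset\E$. Clearly $w_L(q)>0$, and $Q_L$ is positive definite where $w_L>0$.

To check the remaining properties, fix $x_0\in M$. Let $T$ be a relatively compact open neighborhood of $K\cap e^{-1}(x_0)$ in $e^{-1}(x_0)$. Inverting $e$ along the leaves gives, for a small ball $V$ around $x_0$, an open embedding $\sigma:T\times V\to\E$ such that
\[
\sigma(s,x_0)=s,\qquad e(\sigma(s,x))=x,
\]
and each $\sigma(\{s\}\times V)$ lies in a leaf. Since $K$ is compact, we may shrink $V$ so that the image of $\sigma$ contains $K\cap e^{-1}(V)$.

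Each $\sigma(\cdot,x)$ is a holonomy map, so it preserves the measures and $\beta$. Let $f_s$ be the $t$-component of $\sigma(s,\cdot)$. By (D1), $f_s$ is basic with $df_s=\phi_t\zeta$. Over $V$ we obtain
\[
w_L=\int_T\beta(s)\,\chi(f_s)\,dm_{x_0}(s),\qquad
Q_L=\int_T\beta(s)\,\chi(f_s)\,g^*_{df_s}\,dm_{x_0}(s).
\]
Hence $w_L$ and $Q_L$ are smooth, $w_L$ is basic, and $Q_L$ is adapted by Lemma \ref{lem:adapted}. In particular $w_L>0$ on $L$.

Countably many of the open sets $\{w_{L_i}>0\}$ cover the non-isolated leaves. Choose $c_i>0$ so small that $w=\sum c_iw_{L_i}$ and $Q=\sum c_iQ_{L_i}$ converge in $C^\infty$. On $M^\circ$ the form $w^2Q$ is adapted and positive definite. For the dual Riemannian metric, $|d\log w|^2=Q(dw)$ is bounded. As $\log w$ is proper on $M^\circ$, this metric is complete.
\end{proof}

\subsection{Proof of Theorem \ref{thm:closure}}

By Lemma \ref{lem:equidistant}, the leaf closures form a partition $\overline\F$ of $M$. Since $w$ is constant on each of them, the closure of a leaf of $M^\circ$ is contained in $M^\circ$. By Proposition \ref{prop:metric} and (R2), these closures are embedded submanifolds and satisfy condition (a) in $M^\circ$. The vector fields involved can be cut off and extended by zero to $M$.

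The leaves outside $M^\circ$ are isolated, hence closed and embedded. Their tangent spaces are spanned by vertical fields of $\F$. These fields are tangent to $\overline\F$, because their flows preserve every leaf closure. Thus $\overline\F$ satisfies (a), and its conormal set $\widehat N$ is closed.

Let $\xi\in\widehat N$ be a unit covector at a point of a leaf closure $C$. By (D3), for small $t\neq0$ the covector $\phi_t\xi$ is the differential of $d(C,\cdot)$ or of $-d(\cdot,C)$. Both functions are constant on leaf closures, so $\phi_t\xi\in\widehat N$. It follows that $\{t:\phi_t\xi\in\widehat N\}$ is open and closed in $\RR$. This is condition (b). \qed

\section{Submetries in nonnegative flag curvature}\label{sec:submetry}

The plan for Theorem \ref{thm:submetry} is as follows. A submetry is $C^{1,1}$, so its conormal set $N$ is a Lipschitz submanifold. The tangent space of $N$ at $\xi$ involves second derivatives of $\pi$. In nonnegative curvature, however, it can be computed from the tangent spaces of the fibers along the complete geodesic $\gamma_\xi$, which involve only first derivatives. This gains one derivative, and the gain can be iterated.

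\subsection{Jacobi fields tangent to a distribution}

Let $\gamma:\RR\to M$ be a geodesic, and let $\V(t)\subset T_{\gamma(t)}M$ be $\ell$-dimensional subspaces orthogonal to $\dot\gamma(t)$. Define
\begin{align*}
\bW&=\{J\text{ Jacobi}:\ J(t)\in\V(t)\text{ for all }t\in\RR\},\\
U&=\{J'(0):\ J\in\bW,\ J(0)=0\}.
\end{align*}

\begin{definition}
A subspace $\bV\subset\bW$ is \emph{admissible} if $\omega$ vanishes on it and, for every $t$, the evaluation $J\mapsto J(t)$ is an isomorphism from $\bV$ onto $\V(t)$.
\end{definition}

The next lemma is related to Wilking's decomposition of self-adjoint families of Jacobi fields \cite{Wi}. The field $\eta$ in its proof is a dual holonomy field in the sense of Speran\c{c}a \cite{Sp}.

\begin{lemma}\label{lem:key}
Assume that $\langle Ru,u\rangle\ge0$ for all $u\in\V(t)$ and all $t$. If $\bV$ is admissible, then
\begin{equation}\label{eq:key}
\bV=\{J\in\bW:\ J'(0)\perp U\}.
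\end{equation}
In particular, there is at most one admissible subspace. If $\bW\neq\bV$, then $\bW$ contains a nonzero parallel Jacobi field.
\end{lemma}

\begin{proof}
Let $Y(t):\bV\to T_{\gamma(t)}M$ be the evaluation map. It is injective, it satisfies $Y''=-RY$, and
\begin{equation}\label{eq:sym}
\langle Y'b,Yc\rangle=\langle Yb,Y'c\rangle\qquad\text{for }b,c\in\bV.
\end{equation}

Let $J\in\bW\setminus\bV$. Write $J=Ya$ for a smooth curve $a:\RR\to\bV$, and put $\eta=Ya'$. Then $J'=Y'a+\eta$. The field $\eta$ has no zeros. Indeed, if $\eta(t_0)=0$, then $J$ and the Jacobi field $a(t_0)\in\bV$ would have the same initial data at $t_0$.

The Jacobi equation for $J$ reads $2Y'a'+Ya''=0$. Therefore
\begin{equation}\label{eq:eta}
\eta'=-Y'a'=\tfrac12Ya'',\qquad \eta''=R\eta-Y'a''.
\end{equation}
By \eqref{eq:sym} we have $\langle Y'a'',\eta\rangle=\langle Ya'',Y'a'\rangle=-2|\eta'|^2$. So $h=|\eta|^2$ satisfies
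\begin{equation}\label{eq:h}
h''=2\langle R\eta,\eta\rangle+6|\eta'|^2 .
\end{equation}
Since $\eta(t)\in\V(t)$, it follows that
\[
(h^{-1/2})''=-h^{-3/2}\Big(\langle R\eta,\eta\rangle+3|\eta'|^2-3\frac{\langle\eta,\eta'\rangle^2}{|\eta|^2}\Big)\le0 .
\]
A positive concave function on $\RR$ is constant. Hence $h''=0$, and \eqref{eq:h} gives $\eta'=0$. By \eqref{eq:eta} we then have $a''=0$ and $R\eta=0$. Thus $\eta$ is a nonzero parallel Jacobi field in $\bW$. Furthermore, for every $c\in\bV$,
\begin{equation}\label{eq:orth}
\langle Y'c,\eta\rangle=\langle Yc,Y'a'\rangle=-\langle Yc,\eta'\rangle=0 .
\end{equation}

If $J\in\bW$ is nonzero and $J(0)=0$, then $J\notin\bV$, $a(0)=0$ and $J'(0)=\eta(0)$. So \eqref{eq:orth} proves the inclusion $\subset$ in \eqref{eq:key}.

Conversely, let $J\in\bW$ satisfy $J'(0)\perp U$, and choose $I\in\bV$ with $I(0)=J(0)$. The vector $(J-I)'(0)$ belongs to $U$ and is orthogonal to $U$. Hence $J=I$.
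\end{proof}

\subsection{Finsler foliations of class $C^{1,1}$}

By a \emph{Finsler foliation of class $C^{1,1}$} we mean a regular foliation of codimension $m\geq1$ that is locally given by $C^{1,1}$ submersions and satisfies condition (b) of the introduction. Put $\ell=n-m$. In suitable smooth local coordinates $z$ on $M$, with dual coordinates $(p,p')\in\RR^m\times\RR^\ell$, we have
\begin{equation}\label{eq:graph}
N=\{(z,p,p'):\ p'=A(z)p\},
\end{equation}
where the matrix $A$ is Lipschitz.

\begin{proposition}\label{prop:regularity}
Let $\F$ be a Finsler foliation of class $C^{1,1}$ on a complete Finsler manifold whose mixed flags have nonnegative curvature. Then $N$ is a $C^1$ subbundle of $T^*M$. The closed set $Z$ of points near which it is not a smooth subbundle is nowhere dense. A horizontal geodesic meeting $Z$ lies in $Z$ and carries a nonzero parallel Jacobi field tangent to the leaves.
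\end{proposition}

\begin{proof}
For $\xi\in N\setminus\mathbf 0$, let $\bW_\xi$ and $U_\xi$ be the spaces above for $\gamma=\gamma_\xi$ and $\V(t)=\V_{\gamma(t)}$.

\emph{Step 1: $N$ is of class $C^1$.} Let $\mathcal D\subset N\setminus\mathbf 0$ be the set of points where the Lipschitz graph \eqref{eq:graph} has a tangent space and this space is coisotropic. The set $\mathcal D$ is invariant under $\phi_t$.

Let $\rho$ be a local $C^{1,1}$ submersion to $\RR^m$ defining $\F$. By Rademacher's theorem, $d\rho$ is differentiable at almost every point $x$. At such a point $A$ is differentiable. Each $\xi\in N_x$ equals $df_x$ for a linear combination $f$ of the components of $\rho$. The graph of $df$ lies in $N$, and its tangent space at $\xi$ is Lagrangian by the symmetry of second derivatives. So $T_\xi N$ is coisotropic, and $N_x\setminus\{0\}\subset\mathcal D$. In particular $\mathcal D$ is dense.

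Suppose that $\xi_j\in\mathcal D$ converge to $\xi\in N\setminus\mathbf 0$ and that $T_{\xi_j}N$ converge to a subspace $T$. Then $T$ is coisotropic of dimension $n+m$. For each $t$,
\[
d\phi_t(T)=\lim_j T_{\phi_t\xi_j}N .
\]
This limit contains $N_{\gamma_\xi(t)}$, because $N$ is a continuous subbundle. It projects onto $T_{\gamma_\xi(t)}M$, because the tangent spaces of a Lipschitz graph have locally bounded slope. By Lemma \ref{lem:linear}, the $\ell$-dimensional isotropic space $T^\omega$ is admissible.

So each $\xi\in N\setminus\mathbf 0$ has an admissible subspace $\bV_\xi$. It is unique by Lemma \ref{lem:key}, and therefore every limit $T$ as above equals $\bV_\xi^\omega$. It follows that the almost everywhere defined derivative of $(z,p)\mapsto A(z)p$ extends continuously to $\{p\ne0\}$. Hence $A$ is $C^1$, and
\begin{equation}\label{eq:tangent}
T_\xi N=\bV_\xi^\omega\qquad\text{for all }\xi\in N\setminus\mathbf 0 .
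\end{equation}

\emph{Step 2: the dimension of $\bW_\xi$.} Fix $\xi_0$. Since Jacobi fields form a finite-dimensional space, there are times $t_1,\dots,t_r$ such that $\bW_{\xi_0}$ is the kernel, at $\xi=\xi_0$, of the linear map
\begin{equation}\label{eq:evaluation}
T_\xi T^*M\longrightarrow\bigoplus_{i=1}^r T_{\gamma_\xi(t_i)}M/\V_{\gamma_\xi(t_i)},
\qquad J\longmapsto\big(J(t_i)\big)_i .
\end{equation}
For $\xi\in N$ near $\xi_0$, the kernel of \eqref{eq:evaluation} contains $\bW_\xi$ and has dimension at most $\dim\bW_{\xi_0}$. Thus $\dim\bW_\xi$ is upper semicontinuous.

Consequently the set $O\subset N\setminus\mathbf 0$ where $\dim\bW_\xi$ is locally constant is open and dense. It is also invariant under $\phi_t$. If $\xi_0\in O$, then $\bW_\xi$ equals the kernel of \eqref{eq:evaluation} for all $\xi$ near $\xi_0$.

\emph{Step 3: $N$ is smooth over the open dense set $\Omega=\tau(O)$.} A nonempty open subset of $\RR^m$ contains a basis. So \eqref{eq:graph} shows the following:
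\begin{itemize}
\item[($*$)] if $N$ is a $C^k$ submanifold near one point of $N_x$, then it is a $C^k$ subbundle near $x$.
\end{itemize}

Assume that $N$ is a $C^k$ subbundle over $\Omega$, with $k\ge1$. For $\xi\in O$, the whole geodesic $\gamma_\xi$ lies in $\Omega$. Near a point of $O$, the map \eqref{eq:evaluation} is therefore a $C^k$ bundle map of constant rank, and $\bW_\xi$ is $C^k$ in $\xi$.

Evaluation at $0$ maps $\bW_\xi$ onto $\V_{\tau(\xi)}$, so $U_\xi$ has locally constant dimension and is $C^k$ as well. Since $\dim\bV_\xi=\ell$, formula \eqref{eq:key} shows that $\bV_\xi$ is $C^k$. By \eqref{eq:tangent}, the tangent spaces of $N$ are $C^k$ along $O$. Hence $O$ is a $C^{k+1}$ submanifold, and by ($*$) the bundle $N$ is $C^{k+1}$ over $\Omega$. Induction gives $Z\cap\Omega=\emptyset$.

\emph{Step 4: geodesics meeting $Z$.} Let $\xi\in N\setminus\mathbf 0$. If $\tau(\xi)\notin Z$, then $N$ is smooth near $\xi$, hence near every $\phi_t\xi$. By ($*$), $\gamma_\xi$ avoids $Z$. So a horizontal geodesic that meets $Z$ lies in $Z$.

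If $\bW_\xi$ contains no nonzero parallel Jacobi field, then $\bW_\xi=\bV_\xi$ by Lemma \ref{lem:key}. Thus $\dim\bW_\xi$ takes its least possible value $\ell$. By semicontinuity $\xi\in O$, and so $\tau(\xi)\notin Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:submetry}}

It remains to pass from the submetry to its conormal set and back. Put $m=\dim B$ and, for $b\in B$, let $u_b=-d(\cdot,b)$. The definition of a submetry gives
\begin{equation}\label{eq:lift}
u_b\circ\pi=-d\big(\cdot,\pi^{-1}(b)\big).
\end{equation}
Let $\alpha$ be a unit covector at $b_0\in B$, and let $b=\gamma_\alpha(t)$ with $t>0$ small. Then $u_b$ is smooth near $b_0$, it has unit differential there, and $(du_b)_{b_0}=\alpha$. In particular, $m$ such functions form a coordinate system near $b_0$, and the points $b$ may be taken as close to $b_0$ as we like.

The first lemma is the Finsler form of the main result of \cite{BG}.

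\begin{lemma}\label{lem:c11}
A submetry $\pi:M\to B$, with $M$ complete, is a Finsler submersion of class $C^{1,1}$. The components of its fibers form a Finsler foliation of class $C^{1,1}$, and $\pi\circ\gamma_{\pi^*\alpha}=\gamma_\alpha$ for every covector $\alpha\neq0$.
\end{lemma}

\begin{proof}
For a closed set $C$, the function $d(\cdot,C)$ is locally semiconcave off $C$. Indeed, let $S$ be a small forward sphere around $x_0\notin C$. Near $x_0$ we have
\[
d(\cdot,C)=\min_{z\in S}\big(d(\cdot,z)+d(z,C)\big),
\]
which is a minimum of functions with uniformly bounded second derivatives.

Let $\varphi$ be smooth near $b_0$, with $d\varphi\ne0$. Choose coordinates $-u_{b_1},\dots,-u_{b_m}$ so that $d\varphi_{b_0}$ is a combination of their differentials with positive coefficients. Near $b_0$, the function $\varphi$ is then increasing in each of these coordinates. By \eqref{eq:lift}, $\varphi\circ\pi$ is locally semiconcave. The same holds for $-\varphi\circ\pi$, so $\varphi\circ\pi$ is locally $C^{1,1}$ \cite[Corollary 3.3.8]{CS}. Thus $\pi$ is $C^{1,1}$.

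The dual norm of a differential is the rate at which the maximum of the function over small forward balls grows with the radius. Hence $F^*(\pi^*\alpha)=F_B^*(\alpha)$ for all $\alpha$. This is the dual form of the statement that $d\pi$ maps unit balls onto unit balls, so $\pi$ is a Finsler submersion.

Finally, let $\alpha=(du_b)_{b_0}$ be a unit covector, and put $f=u_b\circ\pi$. Near the fiber over $b_0$ we have $F^*(df)=1$. The integral curves of the Lipschitz field $\Leg^{-1}(df)$ have unit speed, and $f$ increases along them at unit rate. They are therefore locally minimizing, hence geodesics, and they satisfy $\Leg(\dot\gamma)=df\in N$.

Their projections have speed at most one, and $u_b$ increases along them at unit rate. So the projections are the integral curves of $\Leg^{-1}(du_b)$. For small $|t|$ this proves that $\phi_t(\pi^*\alpha)$ is the pullback of $\Leg(\dot\gamma_\alpha(t))$. Since $N$ is closed, the same follows for all $t$.
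\end{proof}

\begin{lemma}\label{lem:back}
If $N$ is a $C^k$ subbundle near $x$, with $1\le k\le\infty$, then $\pi$ is $C^{k+1}$ near $x$.
\end{lemma}

\begin{proof}
It suffices to treat $f=u_b\circ\pi$ for $b\ne\pi(x)$ close to $\pi(x)$. Let $L=\pi^{-1}(b)$. Near $x$, the fiber $L$ is tangent to a $C^k$ distribution, so it is $C^{k+1}$ and $N^1L$ is $C^k$. Over this part of $L$, the map $(t,\zeta)\mapsto\phi_t\zeta$ is a $C^k$ immersion of the $n$-manifold $\RR\times N^1L$.

For $y$ near $x$, a shortest geodesic from $y$ to $L$ has initial covector $df_y$, by \eqref{eq:lift}. Hence $df_y=\phi_{f(y)}\zeta(y)$, where $\zeta(y)\in N^1L$ depends continuously on $y$. The map $y\mapsto(f(y),\zeta(y))$ is injective, so it is open by invariance of domain.

The graph of $df$ is therefore a $C^k$ submanifold near $df_x$. Since it is a Lipschitz graph, it is transverse to the fibers of $\tau$. Thus $df$ is $C^k$.
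\end{proof}

Lemma \ref{lem:c11} allows us to apply Proposition \ref{prop:regularity} to the fibers of $\pi$. By Lemma \ref{lem:back}, its conclusions give (a), (b) and (c) of Theorem \ref{thm:submetry}. \qed

\subsection{Proof of Corollary \ref{cor:smooth}}

A shortest geodesic from a point to a fiber is horizontal. So every point of $M$ lies on a horizontal geodesic that meets any prescribed fiber. In case (a), a point of $Z$ would then produce a flag of zero curvature at a point of the given fiber, by Theorem \ref{thm:submetry}(c). Hence $Z=\emptyset$.

For case (b) we derive an elliptic equation from the focal points. The idea of reading the mean curvature from focal data is taken from the Riemannian theory; see \cite{LMR} and the references there. By the observation just made and Theorem \ref{thm:submetry}(c), the set $M\setminus Z$ meets every fiber.

Let $u=u_b$ be smooth on an open set $V\subset B$, and let $f=u\circ\pi$. This is a $C^2$ function on $\pi^{-1}(V)$. For $x\in\pi^{-1}(V)$, put
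\[
\mathcal J_x(t)=d(\tau\circ\phi_t\circ df)_x,\qquad S_x=\mathcal J_x'(0).
\]
The operator $S_x$ is symmetric, because the graph of $df$ is Lagrangian. In a parallel orthonormal frame along $\gamma_{df_x}$, the Jacobi operator is a constant matrix $R\ge0$, and
\[
\mathcal J_x(t)=\cos(t\sqrt R)+\frac{\sin(t\sqrt R)}{\sqrt R}\,S_x .
\]
Let $D_x=\det\mathcal J_x$. It is a finite sum of polynomials times exponentials $e^{i\lambda t}$ with $\lambda$ real. It satisfies $D_x(0)=1$ and $D_x'(0)=\tr S_x$.

All the zeros of $D_x$ are real. Indeed, for $t\notin\RR$ the matrix $\sin(t\sqrt R)/\sqrt R$ is invertible, and $\sqrt R\cot(t\sqrt R)+S_x$ has definite imaginary part. Here $\sqrt R\cot(t\sqrt R)$ means $1/t$ on $\ker R$.

At a real zero $t$, the map $\mathcal J_x'(t)$ sends $\ker\mathcal J_x(t)$ isomorphically onto the orthogonal complement of the image of $\mathcal J_x(t)$. So the order of the zero is $\dim\ker\mathcal J_x(t)$.

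Let $\mathcal J^B$ be the analogous family defined by $u$ on $B$. By Lemma \ref{lem:c11},
\[
d\pi\circ\mathcal J_x(t)=\mathcal J^B_{\pi(x)}(t)\circ d\pi .
\]
The tangent space of the graph of $df$ is a Lagrangian subspace of $T_{df_x}N$, so it contains $\bV_{df_x}$. Thus $\mathcal J_x(t)$ maps $\V_x$ isomorphically onto the tangent space of the fiber at time $t$. It follows that $\mathcal J_x(t)$ and $\mathcal J^B_{\pi(x)}(t)$ have kernels of the same dimension.

Consequently, if $\pi(x)=\pi(y)$, then $D_x$ and $D_y$ have the same zeros with the same orders. By Hadamard's factorization theorem, $D_x=e^{ct}D_y$ with $c$ real. The exponents occurring in $D_x$ and $D_y$ are purely imaginary, so $c=0$. Therefore $\tr S_x=\kappa(\pi(x))$ for a function $\kappa$ on $V$. This function is smooth, because every fiber contains a point near which $\pi$ is a smooth submersion.

In local coordinates the identity $\tr S=\kappa\circ\pi$ reads
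\[
(g^*_{df})^{ij}\,\partial_i\partial_jf+\theta(x,df)=\kappa\circ\pi ,
\]
where $\theta$ is smooth off the zero section. We have one such elliptic equation for each of $m$ coordinate functions $u_b$. If $\pi\in C^{k,\alpha}$, with $k\ge1$ and $0<\alpha<1$, then the coefficients and the remaining terms are $C^{k-1,\alpha}$. Interior Schauder regularity gives $\pi\in C^{k+1,\alpha}$. By induction $\pi$ is smooth. \qed

\begin{thebibliography}{99}

\bibitem{AAJ} M. M. Alexandrino, B. O. Alves and M. A. Javaloyes, \emph{On singular Finsler foliation}, arXiv:1708.05457.

\bibitem{AAJ2} M. M. Alexandrino, B. O. Alves and M. A. Javaloyes, \emph{On equifocal Finsler submanifolds and analytic maps}, arXiv:2102.01257.

\bibitem{AEI} M. M. Alexandrino, F. M. Escobosa and M. K. Inagaki, \emph{Traveling along horizontal broken geodesics of a homogenous Finsler submersion}, arXiv:2204.13218.

\bibitem{AR} M. M. Alexandrino and M. Radeschi, \emph{Closure of singular foliations: the proof of Molino's conjecture}, Compos. Math. \textbf{153} (2017), arXiv:1608.03552.

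\bibitem{AT} M. M. Alexandrino and D. T\"oben, \emph{Equifocality of a singular Riemannian foliation}, Proc. Amer. Math. Soc. \textbf{136} (2008), arXiv:0704.3251.

\bibitem{AD} J. C. \'Alvarez Paiva and C. E. Dur\'an, \emph{Isometric submersions of Finsler manifolds}, Proc. Amer. Math. Soc. \textbf{129} (2001).

\bibitem{AJ} B. O. Alves and M. A. Javaloyes, \emph{A note on the existence of tubular neighbourhoods on Finsler manifolds and minimization of orthogonal geodesics to a submanifold}, Proc. Amer. Math. Soc. \textbf{147} (2019).

\bibitem{BG} V. N. Berestovskii and L. Guijarro, \emph{A metric characterization of Riemannian submersions}, Ann. Global Anal. Geom. \textbf{18} (2000).

\bibitem{Bo} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969).

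\bibitem{CS} P. Cannarsa and C. Sinestrari, \emph{Semiconcave functions, Hamilton--Jacobi equations, and optimal control}, Birkh\"auser, 2004.

\bibitem{Gu} L. Guijarro, \emph{On the metric structure of open manifolds with nonnegative curvature}, Pacific J. Math. \textbf{196} (2000).

\bibitem{LMR} S. Lin, R. A. E. Mendes and M. Radeschi, \emph{Manifold submetries from compact homogeneous spaces}, arXiv:2512.16606.

\bibitem{LW} A. Lytchak and B. Wilking, \emph{Smoothness of submetries}, arXiv:2411.15324.

\bibitem{Mo} P. Molino, \emph{Riemannian foliations}, Progress in Mathematics 73, Birkh\"auser, 1988.

\bibitem{NS} H. Nahari and T. Strobl, \emph{Singular Riemannian foliations and $\mathcal I$-Poisson manifolds}, preprint, 2022.

\bibitem{Sh} Z. Shen, \emph{Lectures on Finsler geometry}, World Scientific, 2001.

\bibitem{Sp} L. D. Speran\c{c}a, \emph{On Riemannian foliations over positively curved manifolds}, J. Geom. Anal. \textbf{28} (2018).

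\bibitem{Wi} B. Wilking, \emph{A duality theorem for Riemannian foliations in nonnegative sectional curvature}, Geom. Funct. Anal. \textbf{17} (2007).

\end{thebibliography}

\end{document}
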